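\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\title[Sign-changing natural growth]{A priori bounds and multiplicity for elliptic problems with a sign-changing natural growth term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Natural growth in the gradient, Sign-changing coefficients, A priori estimates, Multiplicity}

\begin{document}

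\begin{abstract}
We study the noncoercive Dirichlet problem
\[
-\Delta u=\lambda c(x)u+\mu(x)|\nabla u|^2+h(x)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\]
where $\Omega\subset\R^N$ $(N\geq 2)$ is a bounded smooth domain and $\lambda>0$. The known a priori estimates need $\mu$ to keep one sign where $c$ is positive. We remove this restriction. For $c>0$, we prove that all solutions satisfy $\|u\|_\infty\leq C/\lambda$ on bounded ranges of $\lambda$, for a class of sign-changing $\mu$ that contains the generic $C^1$ functions and, in analytic domains, all nonzero analytic functions. If the problem is solvable at $\lambda=0$, we deduce that for small $\lambda$ it has at least four solutions, and at least $2^{k+1}$ when $\mu$ has $k$ positive islands in a negative background. An explicit example shows that the estimate is false for general $\mu\in C^\infty$. The proof of the estimate rests on rescaling the equation in balls where $\mu$ can be frozen.
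\end{abstract}

\maketitle

\section{Introduction}

Consider a bounded domain $\Omega\subset\R^N$ $(N\geq2)$ with $C^{1,1}$ boundary, and coefficients $\mu\in L^\infty(\Omega)$ and $c,h\in L^p(\Omega)$, where $N<p<\infty$. This paper is about the bounded solutions of
\begin{equation}\label{P}
\begin{cases}
-\Delta u=\lambda c(x)u+\mu(x)|\nabla u|^2+h(x), &x\in\Omega,\\
u=0, &x\in\partial\Omega,
\end{cases}
\tag{$P_\lambda$}
\end{equation}
for $\lambda>0$. General hypotheses are given in Section~\ref{results}. In this introduction the results are stated for the model problem
\begin{equation}\label{model}
\begin{cases}
-\Delta u=\lambda u+\mu(x)|\nabla u|^2+h(x), &x\in\Omega,\\
u=0, &x\in\partial\Omega.
\end{cases}
\end{equation}
The question is whether a priori bounds and multiplicity of solutions hold when $\mu$ changes sign.

For $\lambda c\leq0$, the theory that began with Boccardo, Murat and Puel (see \cite{BMP}) needs no sign condition on $\mu$, and there is at most one solution \cite{ACJT}. Uniqueness is lost when $\lambda c\gneq 0$. For constant $\mu$ this was noticed by Sirakov \cite{Si} and studied by Jeanjean and Sirakov \cite{JS}. In that case the change of unknown
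\begin{equation}\label{change}
w=e^{\mu u}
\end{equation}
removes the gradient term and makes the problem variational.

For nonconstant $\mu$ the available tool is degree theory, which needs a priori bounds. Arcoya, De Coster, Jeanjean and Tanaka \cite{ACJT} obtained them for nonnegative solutions when $c,h\gneq0$ and
\begin{equation}\label{positive}
\mu(x)\geq\mu_1>0 .
\end{equation}
They concluded that, if $(P_0)$ is solvable, a continuum of solutions bifurcates from infinity at $\lambda=0$, so that there are two solutions for small $\lambda$. Still under \eqref{positive}, De Coster and Jeanjean \cite{DJ} treated data and solutions of any sign, and Nornberg and Sirakov \cite{NS} treated fully nonlinear operators.

The difficulty of removing \eqref{positive} is pointed out in \cite{DJ}, and two partial answers are known. Souplet \cite{So} allows $\mu\geq0$ to vanish when $N\leq5$, under conditions on the supports of $\mu$ and $c$. De Coster, Fern\'andez and Jeanjean \cite{DFJ} allow $\mu$ to change sign, but they keep \eqref{positive} in a neighborhood of the support of $c^+$; see also \cite{RS} and the discussion in \cite{DF}. For \eqref{model} this is \eqref{positive} again. To our knowledge, neither an a priori bound nor a second solution has been obtained for \eqref{model} with a sign-changing $\mu$, even for $\mu(x)=x_1$ in a ball.

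Our starting point is an idea of L\'opez-Mart\'inez \cite{LM}, who applied the blow-up method of \cite{GS} to singular problems with a power source and a nonconstant gradient coefficient. A change of unknown like \eqref{change} is useless in the whole domain. It becomes effective after rescaling around a point, because the coefficient can then be replaced by a constant, in an equation or in an inequality. In \cite{LM} one concludes with a Liouville theorem. Here no such theorem holds at a zero of $\mu$. Indeed, for every $n$, the bounded function $v=n\arctan(nx_1)$ solves
\[
-\Delta v=2x_1|\nabla v|^2,\quad x\in\R^N .
\]
Thus solutions can make arbitrarily large jumps across the nodal set of $\mu$.

We therefore rescale only in balls where $\mu$ has a positive lower bound, but we do so in all of them and keep track of the constants. A chain of such balls carries an upper bound from the middle of $\{\mu>0\}$ up to a thin layer along its boundary. The layer and the set $\{\mu<0\}$ are then handled together by one supersolution: a steep linear function plus a Newtonian potential.

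The method applies, in particular, in each of the following cases:
\begin{itemize}
\item[(a)] $\mu\in C^1(\overline\Omega)$, and $0$ is a regular value of both $\mu$ and $\mu|_{\partial\Omega}$;
\item[(b)] $\partial\Omega$ is real analytic, $\mu$ is real analytic in a neighborhood of $\overline\Omega$, and $\mu\not\equiv0$ in $\Omega$.
\end{itemize}
Condition (a) is of the type used in \cite{BCN} for indefinite semilinear equations. When $\partial\Omega$ is smooth, it defines an open and dense subset of $C^1(\overline\Omega)$ by Sard's theorem. Under (b) the nodal set may have crossings and cusps.

\begin{theorem}\label{model1}
Assume {\rm(a)} or {\rm(b)}. For every $\Lambda>0$ there exists $C>0$ such that all solutions to \eqref{model} with $\lambda\in(0,\Lambda]$ satisfy $\lambda\|u\|_\infty\leq C$.
\end{theorem}

There is no restriction on $N$, or on the signs of $\mu$, $h$ and $u$. The next result shows that the rate $1/\lambda$ is attained, and that a change of sign of $\mu$ gives more than the two solutions known under \eqref{positive}.

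\begin{theorem}\label{model2}
Assume {\rm(a)} or {\rm(b)}, that $\mu$ changes sign in $\Omega$, and that \eqref{model} has a solution for $\lambda=0$. Then the following holds for all small $\lambda>0$.
\begin{enumerate}
\item Problem \eqref{model} has at least four solutions.
\item Suppose that $\mu\in C^2(\overline\Omega)$ satisfies {\rm(a)}, $\mu<0$ on $\partial\Omega$, $\{\mu<0\}$ is connected and $\{\mu>0\}$ has $k$ components. Then \eqref{model} has at least $2^{k+1}$ solutions.
\end{enumerate}
In both cases, all but one of the solutions found have $L^\infty$ norm comparable to $1/\lambda$.
\end{theorem}

Analyticity cannot be replaced by smoothness in Theorem~\ref{model1}, even at a single point.

\begin{theorem}\label{counter}
Let $\Omega$ be the unit ball of $\R^N$, $N\geq2$, and let $h\equiv0$. There exist $\lambda_*>0$ and a sign-changing $\mu\in C^\infty(\R^N)$, real analytic outside the origin, such that for each fixed $\lambda\in(0,\lambda_*)$ problem \eqref{model} has a sequence of positive solutions $u_j$ with $\|u_j\|_\infty\to+\infty$.
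\end{theorem}

For $N=2$ this should be compared with \cite[Theorem 1]{So}, which gives an a priori bound for nonnegative $\mu$ that is merely bounded.

Section~\ref{results} contains the general statements. The estimates are proved in Section~\ref{estimates}, and all the theorems in Section~\ref{proofs}. The Appendix verifies our hypotheses on $\mu$ for a wide class of coefficients.

\section{Hypotheses and main results}\label{results}

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$ and $u_S$ for the mean value of $u$ over a set $S$. The function $\mu$ is extended by zero outside $\Omega$.

\begin{definition}
A \emph{solution} to \eqref{P} is a function $u\in H^1_0(\Omega)\cap L^\infty(\Omega)$ that satisfies the equation weakly, with test functions in the same space.
\end{definition}

\begin{remark}\label{regularity}
We use two known facts, valid for any $\mu\in L^\infty(\Omega)$; see \cite[Theorem 2.2 and Lemma 2.4]{DJ}. First, solutions belong to $W^{2,p}(\Omega)\subset C^1(\overline\Omega)$. Second, if $u\in W^{2,p}(\Omega)$ vanishes on $\partial\Omega$ and $|\Delta u|\leq\|\mu\|_\infty|\nabla u|^2+f_0$ for a fixed $f_0\in L^p(\Omega)$, then a bound on $\|u\|_\infty$ gives a bound in $W^{2,p}(\Omega)$. In particular, the solutions to \eqref{P} are the fixed points of the completely continuous map
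\[
\cT_\lambda(u)=(-\Delta)^{-1}\bigl(\lambda cu+\mu|\nabla u|^2+h\bigr)\quad\text{on}\quad X=\{u\in C^1(\overline\Omega):u=0\text{ on }\partial\Omega\}.
\]
\end{remark}

The following function measures how well $\mu$ can be frozen near a point:
\[
g_\mu(x)=\sup\bigl\{rs:\ r>0,\ s\geq0,\ \mu^+\geq s\text{ a.e. in }B_r(x)\bigr\},\quad x\in\R^N.
\]
It is Lipschitz with constant $\|\mu\|_\infty$, because $B_{r-|x-y|}(y)\subset B_r(x)$. A ball on which $\mu\geq s>0$ is contained in $\Omega$. Hence $\Omega^\pm=\{g_{\pm\mu}>0\}$ are disjoint open subsets of $\Omega$, and $\pm\mu$ has a positive lower bound on each compact subset of $\Omega^\pm$. The components of $\Omega^+$ and $\Omega^-$ are called the \emph{nodal domains} of $\mu$. For continuous $\mu$ they are the usual ones.

For some $C_0\geq1$ and $a_0>0$, we ask that $\mu$ be small only on small sets:
\begin{equation}\label{mu1}
|\{x\in\Omega:|\mu(x)|\leq s\}|\leq C_0s^{a_0}\quad\forall s>0.
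\tag{$\mu_1$}
\end{equation}
We also ask that the points where $\mu$ is positive but $g_\mu$ is small form a thin layer:
\begin{equation}\label{mu2}
|\{x\in B_R(y):\mu(x)\geq s,\ g_\mu(x)<t\}|\leq C_0\,\frac ts\,R^{N-1}\quad\forall y\in\R^N,\ \forall R,s,t>0.
\tag{$\mu_2$}
\end{equation}
The last condition excludes arbitrarily small components and necks of $\Omega^+$:
\begin{equation}\label{mu3}
\begin{cases}
\text{each $x\in\Omega^+$ is joined to a point of $\{g_\mu\geq1/C_0\}$ by a path}\\
\text{of length at most $C_0$ along which $g_\mu\geq g_\mu(x)/C_0$.}
\end{cases}
\tag{$\mu_3$}
\end{equation}
We call $\mu$ \emph{admissible} if both $\mu$ and $-\mu$ satisfy \eqref{mu1}, \eqref{mu2} and \eqref{mu3}. Letting $t\to0$ in \eqref{mu2}, we see that $\{\pm\mu>0\}$ then coincides with $\Omega^\pm$ up to a null set.

The next criterion is proved in the Appendix. In it, \emph{definable} refers to the o-minimal structure generated by the analytic functions restricted to compact cubes and by the real powers \cite{DM}.

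\begin{proposition}\label{tame}
Let $\mu\neq0$ a.e. in $\Omega$. Assume that each point of $\overline\Omega$ has a neighborhood in $\R^N$ where $\mu=\eta\cdot(\nu\circ\Theta)$ a.e., with $\eta$ a measurable function lying between two positive constants, $\nu$ a bounded definable function, and $\Theta$ a bi-Lipschitz homeomorphism of $\R^N$. Then $\mu$ is admissible.
\end{proposition}

Besides (a) and (b), this covers every bounded measurable $\mu$ satisfying \eqref{positive}. It also covers coefficients comparable to $\pm\dist(x,\Gamma)^{\gamma_\pm}$ on the two sides of a compact Lipschitz hypersurface $\Gamma\subset\Omega$, for any $\gamma_\pm\geq0$. In particular, $\mu$ may change sign by a jump.

The coefficient $c$ may change sign too. We only need that
\begin{equation}\label{c}
c^+\not\equiv0\quad\text{in each nodal domain of }\mu.
\tag{$c_+$}
\end{equation}

\begin{theorem}\label{main1}
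Let $\mu$ be admissible and assume \eqref{c}. For every $\Lambda>0$ there exists $C>0$ such that all solutions to \eqref{P} with $\lambda\in(0,\Lambda]$ satisfy
\[
\lambda\|u\|_\infty\leq C.
\]
For each $\lambda>0$, the Leray--Schauder degree of $I-\cT_\lambda$ in large balls of $X$ is zero. In particular, if $h\equiv0$, then \eqref{P} has a nontrivial solution for every $\lambda>0$ that is not a Dirichlet eigenvalue of $-\Delta v=\lambda cv$.
\end{theorem}

For $k\geq1$, we say that $\mu$ has $k$ \emph{islands} if
\begin{equation}\label{islands}
\begin{cases}
\text{there are $C^2$ domains $\omega_1,\dots,\omega_k\subset\subset\Omega$ with disjoint closures and $m>0$ such that}\\
\text{$D=\Omega\setminus\bigcup_i\overline{\omega_i}$ is connected, $\mu\leq-m$ a.e. in $D$, and $\mu^+\not\equiv0$ in each $\omega_i$.}
\end{cases}
\tag{$I_k$}
\end{equation}

\begin{theorem}\label{main2}
Let $\mu$ be admissible, assume \eqref{c}, and suppose that $(P_0)$ has a solution $u_0$. There exist $\lambda_0,C>0$ such that \eqref{P} has at least $n$ solutions for every $\lambda\in(0,\lambda_0]$, where
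\begin{enumerate}
\item $n=2$ in general,
\item $n=4$ if $\mu$ changes sign,
\item $n=2^{k+1}$ if \eqref{islands} holds.
\end{enumerate}
At least $n-1$ of them satisfy $C^{-1}\leq\lambda\|u\|_\infty\leq C$.
\end{theorem}

Finally, the bifurcation diagram of \cite[Theorem 1.3]{ACJT} persists for sign-changing $\mu$.

\begin{theorem}\label{main3}
In addition to the hypotheses of Theorem~\ref{main2}, let $c\geq0$, $h\gneq0$ and $\mu^+\not\equiv0$. Then $(0,u_0)$ lies on a continuum $\mathcal C\subset[0,+\infty)\times X$ of positive solutions. Its projection on the $\lambda$-axis is bounded, and it bifurcates from infinity at $\lambda=0$ and nowhere else. For each small $\lambda>0$, it contains two solutions to \eqref{P}.
\end{theorem}

\begin{remark}
Condition \eqref{mu1} does not allow $\mu$ to vanish on a set of positive measure. Our results therefore complement those of \cite{So,DFJ} and do not contain them.
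\end{remark}

\section{A priori estimates}\label{estimates}

We first record what the change of unknown \eqref{change} gives once the coefficient is frozen.

\begin{lemma}\label{frozen}
Let $\omega$ be open, $s>0$ and $f\in L^p(\omega)$. If $u\in W^{2,p}(\omega)$ satisfies $-\Delta u\geq s|\nabla u|^2+f$ in $\omega$, then
\[
\frac s2\int|\nabla u|^2\phi^2+\int f\phi^2\leq\frac2s\int|\nabla\phi|^2\quad\forall\phi\in C^1_c(\omega).
\]
\end{lemma}

\begin{proof}
The function $w=e^{su}$ satisfies $-\Delta w\geq sfw$. Testing with $\phi^2/(sw)$ gives
\[
\int f\phi^2\leq2\int\phi\nabla u\cdot\nabla\phi-s\int|\nabla u|^2\phi^2,
\]
and Young's inequality concludes the proof.
\end{proof}

Up to Proposition~\ref{maximum}, we assume \eqref{mu1}--\eqref{mu3}, we write $g=g_\mu$, and $u\in W^{2,p}(\Omega)$ denotes a solution to
\begin{equation}\label{feq}
-\Delta u=\mu|\nabla u|^2+f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,\qquad\|f\|_p\leq F.
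\end{equation}
Constants do not depend on $u$, $f$ or $F$. We fix the compact, possibly empty, set
\[
K=\{g\geq1/(4C_0)\}\subset\Omega^+.
\]

The next lemma is the rescaling step. Its proof is Moser's argument for the logarithm of a positive supersolution \cite{Mo}.

\begin{lemma}\label{rescaling}
Let $\mu\geq s$ a.e. in $B_r(x)$, with $rs\geq\tau>0$, and let $B=B_{r/2}(x)$. Then, with $C=C(N,p,\Omega)$,
\[
\int_B\exp\left(\frac{|u-u_B|}{Cr\bigl(\tau^{-1}+\sqrt{F/\tau}\bigr)}\right)\leq Cr^N.
\]
\end{lemma}

\begin{proof}
The function $v(y)=su(x+ry)$ satisfies $-\Delta v\geq|\nabla v|^2+\tilde f$ in $B_1(0)$, where $\|\tilde f\|_{L^N(B_1(0))}\leq sr\|f\|_N\leq CsrF$. If $B_{2\rho}(y)\subset B_1(0)$, Lemma~\ref{frozen} with a standard cut-off function yields
\[
\int_{B_\rho(y)}|\nabla v|^2\leq C\rho^{N-2}(1+srF),\quad\text{hence}\quad\int_{B_\rho(y)}|\nabla v|\leq C\rho^{N-1}\bigl(1+\sqrt{srF}\bigr).
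\]
This applies to $B_{1/2}(0)$, and to every ball of radius $\rho\leq1/8$ that meets it. Thus, for all balls,
\[
\int_{B_{1/2}(0)\cap B_\rho(y)}|\nabla v|\leq H\rho^{N-1},\qquad H=C\bigl(1+\sqrt{srF}\bigr).
\]
By the John--Nirenberg inequality \cite[Theorem 7.21]{GT}, this implies that the integral of $\exp\bigl(|v-v_{B_{1/2}(0)}|/(CH)\bigr)$ over $B_{1/2}(0)$ is at most $C$. To return to $u$, note that $H/s\leq Cr\bigl(\tau^{-1}+\sqrt{F/\tau}\bigr)$.
\end{proof}

We now chain these balls, and bound $u$ on most of the set where $g$ is not too small.

\begin{proposition}\label{chain}
Fix $\kappa\in(0,1)$ and set $t=F^{\kappa-1}$ and $L=F^{1-\kappa/2}$. There exists $C_1>0$ such that, for $F$ large enough,
\[
\bigl|\{g\geq t\}\cap\{u>A\}\bigr|\leq F^{-N},\qquad\text{where}\quad A=C_1\int_Ku^++2L\log^2F.
\]
\end{proposition}

\begin{proof}
Let $\tau=t/(2C_0)$ and $\rho=\tau/(4\|\mu\|_\infty)$. For each $y$ with $g(y)\geq t/C_0$, choose $r(y)$ and $s(y)$ such that $\mu\geq s(y)$ a.e. in $B_{r(y)}(y)$ and $r(y)s(y)\geq g(y)/2\geq\tau$. Put $B^y=B_{r(y)/2}(y)$. We have $4\rho\leq r(y)\leq\diam\Omega$ and $\tau^{-1}+\sqrt{F/\tau}\leq CL$. Lemma~\ref{rescaling} gives
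\begin{equation}\label{JN}
\int_{B^y}\exp\left(\frac{|u-u_{B^y}|}{Cr(y)L}\right)\leq C.
\end{equation}
Since $\rho^{-1}\leq CF$, Jensen's inequality on $B_\rho(y')\subset B^y$ then shows that
\begin{equation}\label{jensen}
|u_{B_\rho(y')}-u_{B^y}|\leq Cr(y)L\log F\quad\text{whenever }|y'-y|\leq r(y)/4.
\end{equation}

Let $g(x)\geq t$, and take the path given by \eqref{mu3}, with endpoint $z$. Set $x_0=x$. Let $x_{i+1}$ be the first point of the path after $x_i$ at distance $r(x_i)/4$ from it. If there is no such point, set $x_{i+1}=z$ and stop. The process is finite because $r(x_i)\geq4\rho$, and $\sum_ir(x_i)\leq4C_0+2\diam\Omega$. We compare both $u_{B^{x_i}}$ and $u_{B^{x_{i+1}}}$ with $u_{B_\rho(x_{i+1})}$ by \eqref{jensen}, and sum over $i$. This gives
\[
|u_{B^x}-u_{B^z}|\leq CL\log F.
\]
Since $g(z)\geq1/C_0$, we have $r(z)\geq1/(2C_0\|\mu\|_\infty)$. Also $g\geq r(z)s(z)/2\geq1/(4C_0)$ in $B^z$, that is, $B^z\subset K$. Therefore $u_{B^z}\leq C_1\int_Ku^+$, and $u_{B^x}\leq A-L\log^2F$ for large $F$. By \eqref{JN} and Chebyshev's inequality,
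\[
|B^x\cap\{u>A\}|\leq Ce^{-(\log^2F)/C}.
\]
The set $\{g\geq t\}$ is covered by at most $CF^N$ balls $B_\rho(x)\subset B^x$ centered in it, and the result follows.
\end{proof}

The remaining layer carries little of $\mu^+$, in the following sense.

\begin{lemma}\label{layer}
For all $x\in\R^N$ and $t\in(0,1/2]$,
\[
\int_{\{g<t\}}\frac{\mu^+(y)}{|x-y|^{N-1}}\,dy\leq Ct\log^2t.
\]
\end{lemma}

\begin{proof}
The integral equals $\int_0^{\|\mu\|_\infty}J(s)\,ds$, where $J(s)$ is the integral of $|x-y|^{1-N}$ over $\{\mu\geq s,\ g<t\}\subset\Omega$. Clearly $J\leq C$. For $t\leq s\leq\|\mu\|_\infty$, put $r=t/s$. The ball $B_r(x)$ contributes at most $Cr$ to $J(s)$. By \eqref{mu2}, so does each annulus $\{2^jr\leq|x-y|<2^{j+1}r\}$, $j\geq0$. At most $C|\log t|$ of these annuli meet $\Omega$. Hence $J(s)\leq C(t/s)|\log t|$, and we integrate in $s$.
\end{proof}

The main estimate comes next. What matters in it is that the dependence on $f$ is sublinear.

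\begin{proposition}\label{maximum}
There exist $\theta\in(1/2,1)$ and $C>0$ such that every solution to \eqref{feq} satisfies
\[
\max_{\overline\Omega}u\leq C\int_Ku^++C(1+\|f\|_p)^\theta.
\]
\end{proposition}

\begin{proof}
Take $F=F_0+\|f\|_p$, where $F_0$ is a large constant, and set
\[
\gamma=\Bigl(\frac1N-\frac1p\Bigr)\min\Bigl\{\frac{a_0}2,\frac p4\Bigr\},\qquad\kappa=\min\Bigl\{\frac1{16},\frac\gamma3\Bigr\},\qquad P=F^{1-2\kappa}.
\]
Let $t$, $L$ and $A$ be as in Proposition~\ref{chain}, and let $E=\{g\geq t\}\cap\{u>A\}$.

\smallskip
\noindent{\bf Step 1) A potential with small gradient.}

Let $S=\{x\in\Omega:4f>P^2|\mu|\}$. At a point of $S$, either $|\mu|\leq F^{-1/2}$ or $4f>F^{5/4}$. By \eqref{mu1} and Chebyshev's inequality, $|S|\leq C(F^{-a_0/2}+F^{-p/4})$. H\"older's inequality and the bound $|E|\leq F^{-N}$ give, for every $x\in\R^N$,
\[
\int_S\frac{f(y)\,dy}{|x-y|^{N-1}}\leq CF|S|^{\frac1N-\frac1p}\leq CF^{1-\gamma},\qquad
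\int_E\frac{dy}{|x-y|^{N-1}}\leq C|E|^{\frac1N}\leq\frac CF.
\]
Let $V\in W^{2,p}_{\rm loc}(\R^N)$ be the Newtonian potential that satisfies
\[
-\Delta V=f\chi_S+3P^2\mu^+\chi_{\{g<t\}\cup E}.
\]
We use the two bounds above, Lemma~\ref{layer}, and $Pt=F^{-\kappa}$. If $F_0$ is large enough, we obtain in all of $\R^N$ that
\[
|\nabla V|\leq C\bigl(F^{1-\gamma}+P^2t\log^2t+P^2F^{-1}\bigr)\leq CPF^{-\kappa}\log^2F\leq\frac P2 .
\]

\noindent{\bf Step 2) Comparison.}

The function $\Phi(x)=Px_1+V(x)$ satisfies $P/2\leq|\nabla\Phi|\leq3P/2$. From this and the definition of $S$,
\[
\mu|\nabla\Phi|^2\leq\frac94P^2\mu^+-\frac14P^2\mu^-,\qquad f\leq f\chi_S+\frac14P^2(\mu^++\mu^-).
\]
The open set $\omega=\{u>A\}\subset\subset\Omega$ is contained in $\{g<t\}\cup E$. Therefore
\[
-\Delta\Phi=f\chi_S+3P^2\mu^+\geq\mu|\nabla\Phi|^2+f\quad\text{a.e. in }\omega.
\]
Subtracting this from \eqref{feq}, we find
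\[
-\Delta(u-\Phi)-\mu\nabla(u+\Phi)\cdot\nabla(u-\Phi)\leq0\quad\text{a.e. in }\omega.
\]
The drift $\mu\nabla(u+\Phi)$ is bounded. If $\omega\neq\emptyset$, the maximum principle \cite[Theorem 9.1]{GT} shows that $u-\Phi$ attains its maximum over $\overline\omega$ on $\partial\omega$, where $u=A$. Hence $u\leq A+\frac32P\diam\Omega$ in $\Omega$. This is the claim, with $\theta=1-\kappa/4$.
\end{proof}

To compute degrees we use the auxiliary problems
\begin{equation}\label{Ps}
\begin{cases}
-\Delta u=\lambda c(x)u+\mu(x)|\nabla u|^2+h(x)+\sigma\psi(x), &x\in\Omega,\\
u=0, &x\in\partial\Omega,
\end{cases}
\tag{$P_\lambda^\sigma$}
\end{equation}
where $\sigma\geq0$ and, for some ball $B$,
\begin{equation}\label{psi}
\text{either}\quad\psi=\chi_B,\ \ B\subset\subset\Omega^+,\qquad\text{or}\quad\psi=-\chi_B,\ \ B\subset\subset\Omega^-.
\end{equation}

\begin{proposition}\label{apriori}
Let $\mu$ be admissible, and assume \eqref{c} and \eqref{psi}. For every $\Lambda>0$ there exists $C>0$ such that
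\[
\sigma+\lambda\|u\|_\infty\leq C
\]
whenever $u$ solves \eqref{Ps} with $\lambda\in(0,\Lambda]$ and $\sigma\geq0$.
\end{proposition}

\begin{proof}
Put $f=\lambda cu+h+\sigma\psi$ and $F=1+\|f\|_p$. The compact set $K$ meets finitely many components of $\Omega^+$. Let $U$ be one of them. By \eqref{c}, $U$ contains a Lebesgue point of $c$ where $c>0$. Thus there is $\phi\in C^1_c(U)$ with $\int c\phi^2=1$. Take a smooth domain $\omega\subset\subset U$ that contains $K\cap U$ and the support of $\phi$.

We apply Lemma~\ref{frozen} twice. With a cut-off function equal to $1$ on $\omega$, it gives $\int_\omega|\nabla u|^2\leq CF$. So $\|u-u_\omega\|_{L^2(\omega)}\leq C\sqrt F$ by Poincar\'e's inequality. With $\phi$, it gives $\lambda\int cu\phi^2\leq C$, because $\psi\geq0$ in $U$. Therefore
\[
u_\omega=\int cu\phi^2-\int c(u-u_\omega)\phi^2\leq\frac C\lambda+C\sqrt F.
\]
It follows that $\int_Ku^+\leq C/\lambda+C\sqrt F$, and Proposition~\ref{maximum} bounds $\max u$. The function $-u$ solves the same problem with $(-\mu,-h,-\psi)$ in place of $(\mu,h,\psi)$, and these data satisfy the same hypotheses. Hence, for some $\theta<1$,
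\begin{equation}\label{sublinear}
\|u\|_\infty\leq\frac C\lambda+CF^\theta.
\end{equation}

Next, Lemma~\ref{frozen} in $B$, applied to $u$ or to $-u$ according to \eqref{psi}, yields $\sigma\leq C(1+\lambda\|u\|_\infty)$. Consequently
\[
F\leq C(1+\lambda\|u\|_\infty)\leq C+C\Lambda F^\theta.
\]
Thus $F$ is bounded. Then so is $\lambda\|u\|_\infty$, by \eqref{sublinear}, and so is $\sigma$.
\end{proof}

\section{Proofs of the main results}\label{proofs}

Let $\mu$ be admissible, assume \eqref{c}, and let $\lambda>0$. By Proposition~\ref{apriori} and Remark~\ref{regularity}, the solutions to \eqref{Ps} are bounded in $X$ uniformly in $\sigma\geq0$, and there are none for large $\sigma$. If $\cO\subset X$ is open and $\partial\cO$ contains no solution to \eqref{P}, we may thus define
\[
d_\lambda(\cO)=\deg\bigl(I-\cT_\lambda,\cO\cap\{\|u\|_X<R\},0\bigr),\quad R\text{ large}.
\]
Homotopy invariance shows that, for any $\psi$ as in \eqref{psi},
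\begin{equation}\label{zero}
d_\lambda(\cO)=0\quad\text{if $\partial\cO$ contains no solution to \eqref{Ps} for any $\sigma\geq0$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main1}]
Since $\Omega^+\cup\Omega^-\neq\emptyset$, some $\psi$ satisfies \eqref{psi}. The estimate is Proposition~\ref{apriori} with $\sigma=0$, and $d_\lambda(X)=0$ by \eqref{zero}. If $h\equiv0$ and $\lambda$ is not an eigenvalue, then $I-\cT_\lambda'(0)$ is invertible. The trivial solution then has index $\pm1$, so it is not the only one.
\end{proof}

The next proof uses supersolutions with a logarithmic singularity, in the spirit of Lasry and Lions \cite{LL}. It ends with an inclusion--exclusion count of degrees, as used by Feltrin and Zanolin \cite{FZ} for indefinite superlinear equations.

\begin{proof}[Proof of Theorem~\ref{main2}]
We use the notation
\[
Q(v)=-\Delta v-\mu|\nabla v|^2-h,\qquad\cL=\Delta+2\mu\nabla u_0\cdot\nabla,\qquad q=1+|c|.
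\]
Then $Q(u_0+v)=-\cL v-\mu|\nabla v|^2$. For $v_1,v_2\in W^{2,p}$, the difference $Q(v_1)-Q(v_2)$ is a linear operator, with bounded drift and no zero order term, applied to $v_1-v_2$. Hence $Q$ satisfies the weak and strong comparison principles \cite[Theorems 9.1 and 9.6]{GT}. In particular, $u_0$ is the only solution to $(P_0)$. Its index is $1$, because $I-s\cT_0'(u_0)$ is injective for all $s\in[0,1]$ by the maximum principle.

\smallskip
\noindent{\bf Step 1) Barriers near $u_0$.}

Let $\xi\in W^{2,p}(\Omega)$ solve $-\cL\xi=q$ with $\xi=1$ on $\partial\Omega$, so that $\xi\geq1$. Put $\alpha=u_0-\varepsilon\xi$ and $\beta=u_0+\varepsilon\xi$. For a fixed small $\varepsilon>0$,
\begin{equation}\label{small}
Q(\alpha)\leq-\frac\varepsilon2q,\qquad Q(\beta)\geq\frac\varepsilon2q.
\end{equation}

We will use the following observation. Let $\omega\subset\Omega$ be open, and let $v\in W^{2,p}_{\rm loc}(\omega)$ satisfy
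\begin{equation}\label{strict}
Q(v)>\lambda_0q(1+|v|)\quad\text{a.e. in }\omega.
\end{equation}
If $\lambda\in[0,\lambda_0]$, and $u\in W^{2,p}(\Omega)$ satisfies $Q(u)\leq\lambda cu$ and $u\leq v$ in $\omega$, then $u<v$ in $\omega$. Indeed, near a contact point we would have $Q(v)>Q(u)$, against the strong comparison principle. The symmetric statement holds for lower barriers.

For small $\lambda_0$, this applies to $\alpha$ and $\beta$ by \eqref{small}. So for $\lambda\in[0,\lambda_0]$ no solution to \eqref{P} lies on the boundary of
\[
\cO_*=\{u\in X:\alpha<u<\beta\text{ in }\overline\Omega\}.
\]
The solutions in $\cO_*$ are bounded in $X$ by Remark~\ref{regularity}. Deforming $\lambda$ to $0$ then gives $d_\lambda(\cO_*)=1$. Since $d_\lambda(X)=0$, there is a second solution outside $\cO_*$, and item (1) follows.

If a solution satisfies $\lambda\|u\|_\infty\leq\varepsilon/2$, then $Q(\alpha)\leq Q(u)\leq Q(\beta)$, and comparison gives $\alpha+\varepsilon\leq u\leq\beta-\varepsilon$. Together with Theorem~\ref{main1}, this shows that
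\begin{equation}\label{rate}
\varepsilon/2<\lambda\|u\|_\infty\leq C\quad\text{for every solution }u\notin\cO_*.
\end{equation}

\noindent{\bf Step 2) One barrier for each island.}

Assume \eqref{islands} and fix $i\in\{1,\dots,k\}$. For $A\geq1$, let $w_i\in W^{2,p}(D)$ solve
\[
\cL w_i=q\ \text{ in }D,\qquad w_i=A\ \text{ on }\partial\Omega,\qquad w_i=1\ \text{ on }\partial\omega_i,\qquad w_i=0\ \text{ on }\partial\omega_j\ \ (j\neq i).
\]
Then $w_i\leq A$. We can write $w_i=w^0+Aw^1$, with $w^0,w^1\in C^1(\overline D)$ independent of $A$. Here $\cL w^1=0$, $w^1=1$ on $\partial\Omega$, and $w^1=0$ on every $\partial\omega_j$. Let $\mathbf n$ be the unit normal to $\partial\omega_j$ that points into $D$. As $D$ is connected, $w^1>0$ in $D$, and $\partial_{\mathbf n}w^1>0$ by Hopf's lemma. We can therefore fix $A$ so large that
\[
w_i>0\ \text{ in }D,\qquad\partial_{\mathbf n}w_i\geq1\ \text{ on }\partial\omega_i.
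\]

Extend $w_i$ continuously to $\overline\Omega$ as follows. In $\omega_j$, $j\neq i$, set $w_i=0$. In $\omega_i$, solve $\cL w_i=\delta q$ with boundary value $1$. For small $\delta>0$ we have $1/2\leq w_i\leq1$ and $|\nabla w_i|\leq C\delta\leq1/2$ in $\omega_i$. Define
\[
\beta_i=u_0+\varepsilon\|\xi\|_\infty+\frac1m\log\frac A{w_i}.
\]
This is a continuous function from $\overline\Omega$ to $(-\infty,+\infty]$. It satisfies $\beta_i\geq\beta$, and it is infinite exactly on $\bigcup_{j\neq i}\overline{\omega_j}$. In $D\cup\omega_i$,
\[
Q(\beta_i)=\frac{\cL w_i}{mw_i}-(m+\mu)\frac{|\nabla w_i|^2}{m^2w_i^2}.
\]
In $D$ this is at least $q/(mw_i)$. In $\omega_i$ it is at least $\delta q/m-C\delta^2\geq\delta q/(2m)$, once $\delta$ is fixed small enough. Since $1+|\beta_i|\leq C/w_i$, the function $\beta_i$ satisfies \eqref{strict} in $D\cup\omega_i$ after reducing $\lambda_0$.

Finally, no function $u\in X$ with $u\leq\beta_i$ can touch $\beta_i$ on $\partial\omega_i$. Indeed, $\partial_{\mathbf n}(\beta_i-u)$ jumps down by at least $1/(2m)$ from $\omega_i$ to $D$, which is impossible at a minimum.

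\smallskip
\noindent{\bf Step 3) Counting the solutions.}

For item (3), take the functions $\beta_i$ of Step 2 and balls $B_i\subset\subset\Omega^+\cap\omega_i$. For item (2), take $k=1$, $\beta_1=\beta$ and any ball $B_1\subset\subset\Omega^+$. In both cases take also a ball $B_0\subset\subset\Omega^-$. For $1\leq i\leq k$, set
\begin{align*}
\cO_0&=\{u\in X:u>\alpha\text{ in }\overline\Omega\}, &\psi_0&=-\chi_{B_0},\\
\cO_i&=\{u\in X:u<\beta_i\text{ in }\overline\Omega\}, &\psi_i&=\chi_{B_i}.
\end{align*}
These sets are open and contain $\cO_*$. Let $i\neq j$ belong to $\{0,\dots,k\}$. If $j=0$, then $\psi_i\geq0$. If $j\geq1$, then $\psi_i\leq0$ wherever $\beta_j$ is finite. By Steps 1 and 2, no solution to \eqref{Ps} with $\psi=\psi_i$, $\sigma\geq0$ and $\lambda\in[0,\lambda_0]$ lies on $\partial\cO_j$.

Let $\lambda\in(0,\lambda_0]$. For $J\subset\{0,\dots,k\}$ put $\cO^J=\bigcap_{j\notin J}\cO_j$, an empty intersection being $X$. If $J\neq\emptyset$, we apply \eqref{zero} with $\psi=\psi_i$ for some $i\in J$, and get $d_\lambda(\cO^J)=0$. The set $\cO^\emptyset$ contains $u_0$, and it is bounded in $L^\infty(\Omega)$ because $\min_i\beta_i$ is finite and continuous on $\overline\Omega$. Deforming $\lambda$ to $0$ gives $d_\lambda(\cO^\emptyset)=1$.

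The open sets $\mathcal U^J=\cO^J\setminus\bigcup_{j\in J}\overline{\cO_j}$ are pairwise disjoint. Each solution in $\cO^J$ belongs to $\mathcal U^{J'}$ for some $J'\subset J$. By additivity,
\[
\sum_{J'\subset J}d_\lambda(\mathcal U^{J'})=d_\lambda(\cO^J).
\]
Induction on the cardinality $|J|$ yields $d_\lambda(\mathcal U^J)=(-1)^{|J|}$. So each of the $2^{k+1}$ sets $\mathcal U^J$ contains a solution. For $J\neq\emptyset$ it lies outside $\cO_*$, and therefore satisfies \eqref{rate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
Replace $cu$ by $cu^+$ in the definition of $\cT_\lambda$. For $\lambda\geq0$, the fixed points of the new map satisfy $-\Delta u-(\mu\nabla u)\cdot\nabla u\geq h\gneq0$. They are thus positive, and solve \eqref{P}. At $\lambda=0$ the only fixed point is $u_0$, and its index is not zero. In this situation the Leray--Schauder continuation theorem (see \cite[Theorem 2.2]{ACJT}) provides an unbounded continuum $\mathcal C\subset[0,+\infty)\times X$ of fixed points through $(0,u_0)$.

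Take $\phi\in C^1_c(\Omega^+)$ with $\int c\phi^2=1$. A positive solution satisfies $-\Delta u\geq\lambda cu$ in $\Omega^+$, and testing with $\phi^2/u$ gives $\lambda\leq\int|\nabla\phi|^2$. So $\lambda$ is bounded on $\mathcal C$. By Remark~\ref{regularity}, $\|u\|_\infty$ is unbounded on $\mathcal C$, and by Theorem~\ref{main1} this happens only as $\lambda\to0$.

Let $\lambda_1\in(0,\lambda_0]$. Split $\mathcal C\cap\{\lambda<\lambda_1\}$ according to whether $u\in\cO_*$ or $u\notin\overline{\cO_*}$. Both parts are nonempty and relatively open in $\mathcal C$. As $\mathcal C$ is connected, each has a limit point with $\lambda=\lambda_1$. These two points are different, since no solution lies on $\partial\cO_*$.
\end{proof}

We now construct the counterexample.

\begin{proof}[Proof of Theorem~\ref{counter}]
Write $r=|x|$ and $t=-\log r$, and define
\[
\varphi(t)=\int_0^t\bigl(\tau(1-\cos\tau)-1\bigr)d\tau,\qquad G(r)=e^{-\varphi(t)},\qquad\mu=-G'(r)=\frac{G(r)}r\bigl(1-t(1-\cos t)\bigr).
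\]
Since $\varphi(t)=t^2/2+O(t)$, all the derivatives of $G$ tend to zero faster than any power of $r$ as $r\to0$. So $\mu$ is smooth in $\R^N$ and analytic outside the origin. Fix $0<\lambda<\lambda_*=e^{-6}/3$.

We have $\varphi'\geq-1$ on $[0,2]$ and $\varphi'(t)\geq1-2\cos t$ for $t\geq2$. Hence
\begin{equation}\label{quasi}
\varphi(t')-\varphi(t)\geq t'-t-4\ \ (2\leq t\leq t'),\qquad G(r)\leq e^6G(r')\ \ (0<r\leq r'\leq1).
\end{equation}
For large integers $j$, put $t_j=(2j+1)\pi$, $r_j=e^{-t_j}$ and $M_j=1/G(r_j)$. Note that $\varphi'\geq t_j-2$ on $[t_j-1,t_j+1]$. So $G$ is increasing on $[r_j/e,er_j]$, and
\begin{equation}\label{ratios}
M_jG(er_j)\to+\infty,\qquad M_jG(r_j/e)\to0\qquad\text{as }j\to\infty.
\end{equation}

\noindent{\bf Step 1) Singular supersolutions.}

Let $\zeta_j=G-G(r_j)$. By \eqref{quasi} and \eqref{ratios}, $\zeta_j\geq G/2$ on $[er_j,1]$. Consequently $0<\zeta_j(r)\leq2e^6\zeta_j(r')$ for $r_j<r\leq r'\leq1$. Define
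\[
\Psi_j(r)=1+\int_r^1\frac{d\rho}{\zeta_j(\rho)}\ \text{ on }(r_j,1],\qquad\Psi_j=+\infty\ \text{ on }[0,r_j].
\]
This function is continuous with values in $[1,+\infty]$. On $(r_j,1]$ it satisfies $\zeta_j\Psi_j\leq3e^6$, and therefore
\begin{equation}\label{super}
-\Delta\Psi_j=\mu|\nabla\Psi_j|^2+\frac{N-1}{r\zeta_j}>\mu|\nabla\Psi_j|^2+\lambda\Psi_j .
\end{equation}
Moreover, $\Psi_j(er_j)\leq1+2e^6/G(er_j)<M_j/2$ for large $j$.

\smallskip
\noindent{\bf Step 2) Radial solutions.}

For $M>0$, let $u=u_M$ and $z=-u'$ solve
\[
z'+\frac{N-1}rz=\mu z^2+\lambda u,\qquad u(0)=M,\quad z(0)=0.
\]
As long as $u>0$, we have $z>0$ for $r>0$. With $m=\max_{[0,2]}|\mu|$, we also have $(z^2e^{2mu})'\leq-2\lambda ue^{2mu}u'$ for $r\leq2$, so $z$ stays bounded. Thus the solution exists up to $R(M)$, defined as its first zero in $(0,2)$, or as $2$ if there is none. A zero is simple by uniqueness for the Cauchy problem, and $u_M$ depends continuously on $M$.

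\smallskip
\noindent{\bf Step 3) The solution with $M=M_j$.}

We claim that, for large $j$,
\begin{equation}\label{claim}
er_j<R(M_j)<r_{j-1},\qquad u_{M_j}(er_j)>\Psi_j(er_j).
\end{equation}
Let $T=2\pi j$, $a=e^{-T}$ and $a'=ae^{1/T}<r_{j-1}$. The function $t(1-\cos t)$ is increasing on $[T,t_j]$. So there is $b\in(er_j,a)$ such that $\mu\leq0$ on $[r_j/e,b]$ and $\mu\geq0$ on $[b,a]$. For $|t-T|\leq1/T$ we have $-1\leq\varphi'(t)\leq-1/2$. This implies $b\leq ae^{-1/T}$, and
\[
\mu\geq s:=\frac{G(a)}{2e^2a}\ \text{ on }[a,a'],\qquad\min\{a-b,\,a'-a\}\geq\ell:=\frac a{2T}.
\]

Since $\mu^+\leq G/r$, it follows from \eqref{quasi} and \eqref{ratios} that
\[
\int_0^b\mu^+dr\leq\int_{t_j+1}^\infty e^{-\varphi(t)}dt\leq e^4G(r_j/e)<\frac1{4\lambda M_j}.
\]
While $u>0$ and $z\leq2\lambda M_j$, we have $z'\leq4\lambda^2M_j^2\mu^++\lambda M_j$. By continuation, $z<2\lambda M_j$ and $u\geq M_j/2$ on all of $[0,b]$. By Step 1, this proves \eqref{claim} except for the upper bound on $R(M_j)$.

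Suppose that $u>0$ on $[0,a']$. On $[b,a']$ we have $1\leq r/b\leq e^4$ and $\mu\geq0$. There, the function $y=(r/b)^{N-1}z$ satisfies
\[
y'\geq e^{-4N}\mu y^2+\lambda u.
\]
Integrating $(1/y)'\leq-e^{-4N}s$ over $[a,a']$ gives $y(a)\leq e^{4N}/(s\ell)$. On $[b,a]$ we have $z\leq y(a)$, hence $u\geq M_j/2-y(a)$. Therefore $y(a)\geq\lambda\ell(M_j/2-y(a))$, which gives $y(a)\geq\lambda\ell M_j/4$. The two bounds on $y(a)$ imply $\lambda M_jG(a)a\leq CT^2$. But
\[
M_jG(a)a=e^{\varphi(T+\pi)-\varphi(T)-T}\geq e^{(\pi-1)T-\pi},
\]
a contradiction for large $j$. Thus $R(M_j)\leq a'$, and \eqref{claim} holds.

\smallskip
\noindent{\bf Step 4) Conclusion.}

Consider the disjoint sets
\begin{align*}
\mathcal A_j&=\{M>0:R(M)<1\text{ and }u_M<\Psi_j\text{ on }[0,R(M)]\},\\
\mathcal B_j&=\{M>0:R(M)>1,\text{ or }u_M(r)>\Psi_j(r)\text{ for some }r<\min\{R(M),1\}\}.
\end{align*}
They are open by Step 2. By \eqref{claim}, $M_j\in\mathcal B_j$ and $M_{j+1}\in\mathcal A_j$. So some $M$ between $M_j$ and $M_{j+1}$ belongs to neither. For this value, $R(M)\leq1$ and $u_M\leq\Psi_j$ on $[0,R(M)]$. A contact point would lie in $(r_j,R(M))$, and \eqref{super} rules it out. As $M\notin\mathcal A_j$, we must have $R(M)=1$. Hence $u_M$ is a positive solution to \eqref{model} with norm $M$. Since $M_j\to+\infty$, the theorem follows.
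\end{proof}

It remains to derive the two model theorems from the general ones.

\begin{proof}[Proofs of Theorem~\ref{model1} and Theorem~\ref{model2}]
Condition \eqref{c} holds for $c\equiv1$, and $\mu\neq0$ a.e. under either (a) or (b). We check the local form required by Proposition~\ref{tame}. In case (b), the restriction of $\mu\chi_\Omega$ to a small cube is definable, so we take $\eta=1$ and $\Theta$ the identity.

In case (a), we use local $C^1$ coordinates $y=\Theta(x)$. We choose them so that $y_1=\mu$ if $\mu$ vanishes at the point, and so that $\Omega=\{y_2>0\}$ if the point lies on $\partial\Omega$. Condition (a) allows both choices at once. After cutting off its nonlinear part, $\Theta$ is a bi-Lipschitz homeomorphism of $\R^N$. We can then take for $\nu$ one of the functions $\pm1$, $y_1$, $\pm\chi_{\{y_2>0\}}$ and $y_1\chi_{\{y_2>0\}}$.

So $\mu$ is admissible. Theorems~\ref{main1} and~\ref{main2} give Theorem~\ref{model1} and item (1) of Theorem~\ref{model2}. For item (2), choose $m>0$ so small that $\mu<-m$ on $\partial\Omega$ and $[-m,0]$ contains no critical value of $\mu$. The gradient flow of $\mu$ shows that $\{\mu<-m\}$ is connected, and that $\{\mu>-m\}$ has $k$ components, each containing one component of $\{\mu>0\}$. These are $C^2$ domains with disjoint closures. Thus \eqref{islands} holds and Theorem~\ref{main2} applies.
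\end{proof}

\section{Appendix}

\subsection{Definable sets}

Sets and functions obtained from definable ones by first order formulas are definable. We use the following standard facts; see \cite[Section 4]{DM} and \cite{vdD}.
\begin{itemize}
\item[(D1)] The boundary of a definable subset of $\R^N$ has measure zero. The members of a definable family of sets have a uniformly bounded number of components.
\item[(D2)] The members of a definable family of continuous functions on an interval are piecewise monotone, with a uniformly bounded number of pieces.
\item[(D3)] If $r(s)\geq0$ is definable and tends to $0$ as $s\to0^+$, then $r(s)\leq s^{a_0}$ for some $a_0>0$ and all small $s$.
\item[(D4)] (Hardt's triviality theorem.) If $g:\R^N\to\R$ is continuous and definable, there are $t_0>0$, a definable set $Y$ and a definable homeomorphism $H:(0,t_0]\times Y\to g^{-1}((0,t_0])$ with $g(H(t,y))=t$.
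\end{itemize}
The following estimate is also known (see \cite{YC}). We include its short proof.

\begin{lemma}\label{tube}
Let $\{E_s\}$ be a definable family of subsets of $\R^N$. There exists $C>0$ such that, for all $s$, all $r>0$ and all balls $B_R$,
\[
|\{x\in B_R:\dist(x,\partial E_s)\leq r\}|\leq CrR^{N-1}.
\]
\end{lemma}

\begin{proof}
We may assume $r\leq R$. By (D1), there is a grid of closed cubes of side $r$ with no vertex in $Z=\partial E_s$. It suffices to show that at most $C(R/r)^{N-1}$ of these cubes meet both $Z$ and the concentric ball $B_{2R}$.

In each such cube choose a face of least dimension $d$ that meets $Z$, so that $1\leq d\leq N$. Let $\Pi$ be its affine span. As $Z$ avoids the relative boundary of the face, the relative interior of the face contains a whole component of $Z\cap\Pi$. By (D1), each $\Pi$ therefore contains a bounded number of chosen faces. At most $C(R/r)^{N-d}$ planes of dimension $d$ occur, and each face belongs to at most $2^N$ cubes. This gives the required count.
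\end{proof}

\subsection{Admissible coefficients}

\begin{proof}[Proof of Proposition~\ref{tame}]
The hypothesis is the same for $\mu$ and $-\mu$, so we only consider $\mu$.

\smallskip
\noindent{\bf Step 1) Definable functions.}

Let $\nu$ be bounded and definable, with bounded support. Let $r(s)$ be the supremum of the radii of the balls contained in $E_s=\{0<|\nu|\leq s\}$, or zero if there is none. This definable function tends to $0$ with $s$, since $|E_s|\to0$. Every point of $E_s$ is within distance $r(s)$ of $\partial E_s$. By Lemma~\ref{tube} and (D3),
\begin{equation}\label{nu1}
|\{0<|\nu|\leq s\}|\leq Cs^{a_0}\quad\forall s>0.
\end{equation}

If $\nu(x)\geq s$ and $g_\nu(x)<t$, then $x$ is within distance $t/s$ of $\partial\{\nu\geq s\}$. So Lemma~\ref{tube} gives \eqref{mu2} for $\nu$.

By (D1), $\nu^+\geq s$ a.e. in a ball exactly when $\{\nu^+<s\}$ has no interior point in that ball. Hence the Lipschitz function $g_\nu$ is definable, and (D4) applies to it. The arcs $H(\cdot,y)$ lie in a bounded set. They have uniformly bounded length, by (D2) applied to each coordinate. Along them $g_\nu$ increases up to $t_0$. This proves \eqref{mu3} for $\nu$, with a constant path at the points where $g_\nu\geq t_0$.

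\smallskip
\noindent{\bf Step 2) Localization.}

Fix $x_0\in\overline\Omega$. Multiply $\nu$ by the characteristic function of a small ball $B$ centered at $\Theta(x_0)$, and put $W=\Theta^{-1}(B)$. Then $\mu\chi_W=\eta\cdot(\nu\circ\Theta)$ a.e. in $\R^N$. Since $\Theta$ is bi-Lipschitz and $\eta$ lies between two positive constants,
\[
C^{-1}g_\nu\circ\Theta\leq g_{\mu\chi_W}\leq Cg_\nu\circ\Theta\quad\text{in }\R^N.
\]
Choose $r_0>0$ with $B_{2r_0}(x_0)\subset W$. We have $g_{\mu\chi_W}\leq g_\mu$ everywhere. In $B_{r_0}(x_0)$ we also have $g_\mu\leq Cg_{\mu\chi_W}$, because replacing a radius $r\leq\diam\Omega$ by $\min\{r,r_0\}$ changes it by a bounded factor. Thus
\[
g_\mu\geq C^{-1}g_\nu\circ\Theta\ \text{ in }\R^N,\qquad g_\mu\leq Cg_\nu\circ\Theta\ \text{ in }B_{r_0}(x_0).
\]
The map $\Theta$ changes measures and lengths by bounded factors. Since $\mu\neq0$ a.e. in $\Omega$, \eqref{nu1} gives \eqref{mu1} for the points of $B_{r_0}(x_0)$. For the same points, the first inequality above transfers \eqref{mu2} from $\nu$ to $\mu$. The two inequalities together show that the paths of Step 1, pulled back by $\Theta$, satisfy \eqref{mu3}. We conclude by covering $\overline\Omega$ with finitely many balls $B_{r_0}(x_0)$.
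\end{proof}

\end{document}
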